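# Exact stability chart for solitons in a Hamiltonian $\mathcal{PT}$-symmetric coupler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a necessary and sufficient condition for the spectral stability of the exact bright solitons of the Zezyulin–Konotop coupler. It covers both families, all amplitudes and every nonzero gain-loss strength below the $\mathcal{PT}$-breaking threshold. All small symmetric solitons are unstable, but this family always regains stability in a window of intermediate amplitudes. We also prove nonlinear instability in the unstable domain and a long-time bound inside the stable one. Finally, we show that stable solitons exist without the fine tuning of the nonlinearity that the exact solutions require.

## 1. Introduction

Waveguides with balanced gain and loss can carry continuous families of solitons, as conservative ones do [1]. Some parity-time ($\mathcal{PT}$-) symmetric dimers are even Hamiltonian [2]. Zezyulin and Konotop [3] found a dispersive coupler with this property, constructed two families of its bright solitons, and charted their stability by computing eigenvalues of a finite-difference matrix. The Hamiltonian is indefinite, so the usual energy argument for stability does not apply. We know of no later analytical treatment of these solitons.

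The closest analytical results concern the ordinary Kerr coupler, where a symmetry-breaking threshold is known explicitly [4, 5]. Alexeeva *et al.* [5] split perturbations into parts tangent and transverse to an invariant subspace, and used a Rayleigh quotient when one of the transverse operators is positive. We use both ideas. Their eigenvalue problem also governs line solitons of the hyperbolic nonlinear Schrödinger (NLS) equation. Its oscillatory instabilities were computed in [5, 6] and proved in the short-wave limit in [7]. It is the endpoint $\gamma=1$ of the two-parameter problem that we study for $0<\gamma<1$.

Here we replace the numerical chart of [3] by a proved and complete one. It includes the regime where both transverse operators are indefinite, and the regime where the branches of the continuous spectrum overlap.

Section 2 reduces the model. Section 3 states the stability criterion and finds the stable domains, and Section 4 proves the remaining instability. Sections 5 and 6 treat the nonlinear dynamics and the detuned coupler. Section 7 lists open questions.

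## 2. The model and its reduction

With unit coupling and focusing nonlinearity, the coupler of [3] reads $iu_t=\delta H/\delta v^*$, $iv_t=\delta H/\delta u^*$, where

$$H=\int\Big[u_x^*v_x+u_xv_x^*+i\gamma(uv^*-u^*v)+(|u|^2+|v|^2)\big(1-e^{i\phi}u^*v-e^{-i\phi}uv^*\big)\Big]dx .$$

We take $0<\gamma<1$. Let $\sin\delta=-\gamma$, $\beta=\cos\delta=\pm\sqrt{1-\gamma^2}$ and $\rho=\sqrt{1+3\gamma^2}$. For a chemical potential $\mu<\beta$, put $B=\sqrt{\beta-\mu}$ and

$$\binom uv=B\sqrt{\rho/2}\;e^{-i\mu t}\,T\binom UV(Bx,B^2t),\qquad T=\begin{pmatrix}e^{-i\delta/2}&-ie^{i\delta/2}\\ e^{i\delta/2}&ie^{-i\delta/2}\end{pmatrix}.$$

In terms of the Pauli matrices, $T^\dagger\sigma_1T=2\beta\sigma_3$. With $R=\operatorname{Re}(UV^*)$, the matrix $T$ turns $|u|^2+|v|^2$ into $2(|U|^2+|V|^2-2\gamma R)$, and $uv^*$ into $e^{-i\delta}|U|^2-e^{i\delta}|V|^2-2iR$. Hence

$$iU_t=-U_{xx}+U-F_{U^*},\qquad iV_t=-V_{xx}+\kappa V+F_{V^*},\qquad \kappa=\frac{\mu+\beta}{\mu-\beta},\tag{1}$$

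where

$$F=\frac\rho\beta\big(|U|^2+|V|^2-2\gamma R\big)\big(|U|^2\cos(\delta+\phi)-|V|^2\cos(\delta-\phi)-2R\sin\phi\big).$$

System (1) conserves $Q=\|U\|^2-\|V\|^2$ and

$$\mathcal H=\int\big(|U_x|^2+|U|^2-|V_x|^2-\kappa|V|^2-F\big)dx .$$

Unmarked norms and inner products are those of $L^2(\mathbb R)$.

The exact solitons of [3] require $\phi=\phi_0$, where $e^{i\phi_0}=(1+\gamma^2-i\gamma\beta)/\rho$. We assume this until Section 6. Then

$$F=|U|^4-2\gamma^2\big(|U|^2|V|^2+2R^2\big)+G,\qquad G=4\gamma(1+\gamma^2)|V|^2R-(1+2\gamma^2)|V|^4 .$$

The subspace $V=0$ is invariant, and the soliton is

$$U=s(x):=\operatorname{sech}x,\qquad V=0 .$$

The symmetric family ($\beta>0$) corresponds to $-\infty<\kappa<1$, and the antisymmetric family ($\beta<0$) to $1<\kappa<\infty$.

## 3. Bright solitons and their stability

The linearized equations for $U$ and $V$ decouple. For $V=p+iq$ they are

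$$p_t=L_-q,\quad q_t=-L_+p,\qquad L_-=-\partial_x^2+\kappa-2\gamma^2s^2,\quad L_+=-\partial_x^2+\kappa-6\gamma^2s^2 .\tag{2}$$

The essential spectrum is imaginary. We call the soliton *spectrally stable* if there is no eigenvalue with $\operatorname{Re}\lambda>0$.

Set $\lambda=-i\omega$ and $Y=(f,g)=(p+iq,\,p-iq)$. The eigenvalue problem becomes

$$M(\omega)Y:=-Y''+\Lambda^2Y-s^2CY=0,\qquad \Lambda=\operatorname{diag}(a,b),\qquad C=2\gamma^2\begin{pmatrix}2&1\\1&2\end{pmatrix},\tag{3}$$

where $a=\sqrt{\kappa-\omega}$ and $b=\sqrt{\kappa+\omega}$ have nonnegative real parts. Instability means a nonreal eigenvalue $\omega$. Even and odd functions can be treated separately.

The $U$-block is (3) with $\gamma=\kappa=1$. It has the well-known solutions

$$e^{-ax}\big((a+\tanh x)^2,\,-s^2\big),\qquad e^{-bx}\big(-s^2,\,(b+\tanh x)^2\big).\tag{4}$$

At $x=0$ their values have determinant $-\omega^2$, and their derivatives have determinant $-ab\,\omega^2$. This block is therefore stable, and only the $V$-block matters.

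Define

$$\nu_-=\tfrac12\big(\sqrt{1+8\gamma^2}-1\big),\qquad \nu_+=\tfrac12\big(\sqrt{1+24\gamma^2}-1\big).$$

Then $\nu_-(\nu_-+1)=2\gamma^2$, $\nu_+(\nu_++1)=6\gamma^2$ and $\nu_-<\nu_+<\nu_-+1<2$. The spectra of $L_\pm$ are known [8]. Below $[\kappa,\infty)$, each $L_\pm$ has one even eigenfunction $s^{\nu_\pm}$, with eigenvalue $\kappa-\nu_\pm^2$. The only other eigenvalue is $\kappa-(\nu_+-1)^2$. It belongs to an odd eigenfunction of $L_+$ and exists when $\nu_+>1$.

For real $|\omega|\le\kappa$, let $n(\kappa,\omega)$ be the number of negative eigenvalues of the self-adjoint operator $M(\omega)$ on even functions. It is even in $\omega$, nonincreasing in $\kappa$ and lower semicontinuous. Put

$$\kappa_H=\min\{\kappa\ge0:\ n(\kappa,\omega)\le1\text{ for some }|\omega|\le\kappa\},\qquad \kappa_*=\max\big\{\kappa_H,\ [\max(\nu_+-1,0)]^2\big\}.$$

**Stability criterion.** *For every $0<\gamma<1$, the soliton is spectrally stable if and only if*

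$$\kappa\ge\nu_+^2\qquad\text{or}\qquad\kappa_*\le\kappa\le\nu_-^2 .\tag{5}$$

*The second interval always has positive length, because*

$$\frac{6\nu_-+5}{8\nu_-+6}\,\nu_-^2\le\kappa_H<\nu_-^2 .\tag{6}$$

To express (5) through the chemical potential, let $h(k)=\sqrt{1-\gamma^2}\,(1+k)/|1-k|$.

- Antisymmetric solitons are all stable when $\gamma^2\le1/3$. For $\gamma^2>1/3$ they are stable exactly when $-\mu\le h(\nu_+^2)$.
- Symmetric solitons are stable in the window $h(\kappa_*)\le-\mu\le h(\nu_-^2)$. If $\gamma^2<1/3$, they are also stable for $-\mu\ge h(\nu_+^2)$. All others are unstable, including every one with $\mu\ge-\sqrt{1-\gamma^2}$.

The proof occupies the rest of this section and Section 4.

### 3.1. Subspaces where $L_-$ is positive

Consider a parity subspace on which $L_-$ is positive definite. An eigenvector of (2) with $\lambda\ne0$ has $q\ne0$ and satisfies

$$\langle L_+p,p\rangle\langle L_-q,q\rangle=-\lambda^2|\langle p,q\rangle|^2,\qquad\langle p,q\rangle\neq0 .$$

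If $L_+\ge0$, it follows that $\lambda$ is imaginary.

Otherwise the self-adjoint operator $L_-^{1/2}L_+L_-^{1/2}$ has a negative direction. It is a relatively compact perturbation of $L_-^2$, so it has an eigenvalue $-\lambda^2<0$ with an eigenfunction $y$. Then $p=L_-^{1/2}y$ and $q=-L_+p/\lambda$ give a real unstable eigenvalue.

For $\kappa>\nu_-^2$ this applies to both parities, and stability is equivalent to $\kappa\ge\nu_+^2$. For $0<\kappa\le\nu_-^2$ it applies to odd perturbations, which are stable exactly when $\kappa\ge[\max(\nu_+-1,0)]^2$.

It remains to prove (6), and to show that for $\kappa\le\nu_-^2$ even perturbations are stable exactly when $\kappa\ge\kappa_H$.

### 3.2. Bounds on $\kappa_H$

Write $\nu=\nu_-$. The normalized function $\psi\propto s^\nu$ has $\|\psi'\|^2=\nu^2/(2\nu+1)$ and $\|s\psi\|^2=2\nu/(2\nu+1)$. On the plane $\psi\,\mathbb C^2$, the form of $M(\omega)$ has the matrix

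$$\kappa-A_1-\omega\sigma_3-A_2\sigma_1,\qquad A_1=\frac{\nu^2(4\nu+3)}{2\nu+1},\qquad A_2=\frac{\nu^2(2\nu+2)}{2\nu+1}.$$

This matrix is negative definite for all $|\omega|\le\kappa$ when $\kappa<(A_1^2-A_2^2)/(2A_1)$. That gives the lower bound in (6).

For the upper bound, take $\kappa=\nu^2$. We first prove the inequality of Vakhitov–Kolokolov type

$$\langle L_+^{-1}s^\nu,s^\nu\rangle<0.\tag{7}$$

Let $\chi_j=s^\nu\mathcal G_j(\tanh x)$, where $\mathcal G_j$ are the Gegenbauer polynomials of index $\nu+\frac12$. These functions satisfy

$$(-\partial_x^2+\nu^2)\chi_j=\ell_js^2\chi_j,\qquad\ell_j=(\nu+j)(\nu+j+1).$$

They form a basis of $H^1$ that diagonalizes the form of $L_+=-\partial_x^2+\nu^2-3\ell_0s^2$.

The difference $\mathcal G_j-\mathcal G_{j-2}$ is an orthogonal polynomial of degree $j$ for the weight $(1-y^2)^{\nu-1}$. Hence $\langle\chi_0,\chi_j\rangle=\|\chi_0\|^2$ for every even $j$. The standard Gegenbauer norms then give

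$$\langle L_+^{-1}\chi_0,\chi_0\rangle=\frac{\|\chi_0\|^4}{\|s\chi_0\|^2}\sum_{j\text{ even}}\frac{w_j}{\ell_j-3\ell_0},\qquad w_j=\frac{j!\,(2j+2\nu+1)}{(2\nu+1)\,(2\nu+1)_j},$$

where $(\cdot)_j$ is the rising factorial.

Put $t_j=(j-1)!/(2\nu+1)_j$. Since $\ell_j-\ell_0=j(j+2\nu+1)$, for $j\ge2$ we have

$$\frac{w_j}{\ell_j-\ell_0}=\frac{t_j+t_{j+1}}{2\nu+1},\qquad 0<\frac{\ell_j-\ell_0}{\ell_j-3\ell_0}\le\frac{2\nu+3}{3+\nu-\nu^2}\le2\nu+1 .$$

The identity $2\nu t_j=(j-1)t_{j-1}-jt_j$ gives $\sum_{j\ge2}t_j=1/[2\nu(2\nu+1)]$. Therefore

$$\sum_{j\text{ even}}\frac{w_j}{\ell_j-3\ell_0}\le-\frac1{2\nu(\nu+1)}+\frac1{2\nu(2\nu+1)}<0,$$

which proves (7).

In the variables $(f\pm g)/\sqrt2$,

$$M(\omega)=\begin{pmatrix}L_+&-\omega\\-\omega&L_-\end{pmatrix}.\tag{8}$$

On even functions, $M(0)$ has one negative eigenvalue and a simple zero eigenvalue. The rest of its spectrum is positive. For small $\omega\ne0$, the zero eigenvalue moves to

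$$e(\omega)=-\omega^2\langle L_+^{-1}\chi_0,\chi_0\rangle/\|\chi_0\|^2+O(\omega^3)>0 .$$

Thus $n(\nu^2-e(\omega),\omega)=1$, and $\kappa_H<\nu^2$.

This argument also holds at $\gamma=1$, and $\kappa_H$ is nondecreasing in $\gamma$. So $\kappa_*=(\nu_+-1)^2$ for $\gamma$ close to $1$, where both edges of the window are explicit.

### 3.3. The stability window

We use the standard Krein-signature count [9]. Let $\kappa_H<\kappa<\nu_-^2$. On even functions, $\mathcal L=M(0)$ is invertible and has exactly two negative eigenvalues. By the definition of $\kappa_H$, there is a least $\omega_1\in(0,\kappa)$ with $n(\kappa,\omega_1)\le1$.

The essential spectrum of $M(\omega_1)$ is positive. Hence some analytic eigenvalue branch $e(\omega)$ of $M(\omega)=\mathcal L-\omega\sigma_3$ vanishes at $\omega_1$ and is negative just to its left. Its normalized real eigenvector $Z$ at $\omega_1$ satisfies

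$$\langle\mathcal LZ,Z\rangle=\omega_1\langle\sigma_3Z,Z\rangle=-\omega_1e'(\omega_1)\le0.\tag{9}$$

The vector $\sigma_1Z$ solves (3) at $-\omega_1$ and gives the same value of the form of $\mathcal L$.

Suppose $Y$ is an even eigenvector with nonreal $\omega$. Then $\langle\mathcal LY,Y\rangle=0$. The vectors $Y$, $Z$ and $\sigma_1Z$ are independent and mutually $\mathcal L$-orthogonal. So $\mathcal L$ is nonpositive on a three-dimensional space, which is impossible.

Even perturbations are therefore stable. This extends to the two endpoints, since a nonreal eigenvalue would persist under small changes of $\kappa$.

For later use, we note that the inequality in (9) is strict. If $e'(\omega_1)=0$, the equation $e(\omega)+\epsilon=0$ would have nonreal roots for arbitrarily small real $\epsilon$. They would be even unstable eigenvalues at $\kappa+\epsilon$.

## 4. Instability below the window

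We now prove that *there is an even unstable eigenvalue for every $\kappa<\kappa_H$*. For $\kappa<0$ the operator $\mathcal L$ has infinitely many negative directions, so the preceding count is unavailable. We follow the zeros of an Evans function instead.

### 4.1. The Evans function

Call a solution of (3) *outgoing* if it is bounded on $[0,\infty)$ and $Y'+\Lambda Y\to0$ as $x\to+\infty$. For any $X\ge0$, this is equivalent to being a bounded solution, on $x\ge X$, of

$$Y(x)=e^{-\Lambda(x-X)}Y(X)+\int_X^\infty\frac{\sinh\Lambda(x_<-X)}{\Lambda}\,e^{-\Lambda(x_>-X)}s^2(y)\,CY(y)\,dy.\tag{10}$$

Here $x_<=\min(x,y)$ and $x_>=\max(x,y)$. The kernel in front of $s^2CY$ has norm at most $x_<-X$, including when $a$ or $b$ vanishes. For $X=1$ the integral operator is a contraction, because $6\ln(1+e^{-2})<1$.

The outgoing solutions are thus spanned by the columns of a matrix $\Phi(x)$ with $\Phi(1)=I$. Set

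$$D(\omega)=\det\Phi'(0).$$

This function is holomorphic for $\operatorname{Im}\omega>0$, and continuous in $(\omega,\kappa,\gamma)$ up to the real axis. It vanishes exactly when a nonzero even outgoing solution exists. Its zeros with $\operatorname{Im}\omega>0$ are the even unstable eigenvalues.

If $ab\ne0$, an even or odd outgoing solution satisfies

$$Y(x)=\int_{\mathbb R}(2\Lambda)^{-1}e^{-\Lambda|x-y|}s^2CY\,dy .$$

Taking suprema gives

$$\min(|a|,|b|)\le6\gamma^2 .\tag{11}$$

The zeros of $D$ therefore lie in $|\omega|\le|\kappa|+36\gamma^4$. We claim that $D$ has no real zeros when $\kappa<\kappa_H$. Suppose that $Y\neq0$ is even and outgoing for a real $\omega$. There are three cases.

### 4.2. Both exponents real

Here $|\omega|\le\kappa$, so $n(\kappa,\omega)\ge2$. Integration by parts shows that $Y$ is a null vector of the form of $M(\omega)$, even if $ab=0$. The form is therefore nonpositive on a three-dimensional space of even functions. This space contains some $W\ne0$ with $\int s^2W\,dx=0$.

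Expansion in Legendre polynomials of $\tanh x$ shows that

$$\|W'\|^2\ge6\|sW\|^2\qquad\text{for even }W\text{ with }\int s^2W\,dx=0 .\tag{12}$$

Since $C\le6\gamma^2<6$, the form is positive on $W$, a contradiction.

### 4.3. One imaginary exponent

We adapt the complex-analytic argument that Perelman [10] and Krieger and Schlag [11] used for embedded eigenvalues of the NLS equation. By symmetry, let $a\ge0$ and let $b\ne0$ be imaginary.

The outgoing solutions are spanned by two Frobenius series $\sum_{j\ge0}Y_js^{\sigma+2j}$. One has $\sigma=a$, $Y_0=(1,0)$, and the other has $\sigma=b$, $Y_0=(0,1)$. Their coefficients obey

$$\big[(\sigma+2j+2)^2-\Lambda^2\big]Y_{j+1}=\big[(\sigma+2j)(\sigma+2j+1)-C\big]Y_j ,\tag{13}$$

where the matrices on the left are invertible. The flux $\operatorname{Im}(Y^\dagger Y')$ is constant and vanishes at $x=0$. Evaluating it at infinity shows that $Y$ contains only the series with $\sigma=a$.

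In the variable $w=s^2$ we have $\partial_x^2=4w^2(1-w)\partial_w^2+(4w-6w^2)\partial_w$. So the only singular points of (3) are $w=0,1,\infty$, and all are regular.

The function $w^{-a/2}Y$ is holomorphic at $w=0$. It is also holomorphic at $w=1$, because $Y$ is even and $1-w=\tanh^2x$. It is therefore entire, and regularity at infinity makes it a polynomial.

Its degree $N$ is at least $1$, since (13) gives $Y_1$ a nonzero second component. By (13) again, $(a+2N)(a+2N+1)\ge6$ is an eigenvalue of $C$. This is impossible. No restriction on $\kappa$ was used in this case.

### 4.4. Two imaginary exponents

Now $a=-ik_1$ and $b=ik_2$, with $k_1,k_2>0$. We show that $Y$ would describe total conversion of a wave from one channel to the other, and then that such conversion cannot occur.

Replace $C$ in (3) by an arbitrary real symmetric matrix $P$, and let $K=\operatorname{diag}(k_1,k_2)$. The even solutions behave as

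$$Y_\xi\sim K^{-1/2}\big(e^{-iKx}\xi+e^{iKx}S(P)\xi\big),\qquad x\to+\infty .$$

Flux conservation shows that $\xi\in\mathbb C^2$ parametrizes them and that $S(P)$ is unitary.

Our solution has $\xi=(0,\xi_2)\neq0$, and the second component of $S(C)\xi$ vanishes. By unitarity, both diagonal entries of $S(C)$ are zero. The matrix $S_0=S(2\gamma^2I)$ is diagonal, so

$$\operatorname{tr}\big[S_0^{-1}S(C)\big]=0.\tag{14}$$

Let a dot denote differentiation along a path of matrices $P$. The Wronskian of $Y_\xi$ and $\dot Y_\xi$ gives the usual variation formula

$$-i\,\xi^\dagger S^\dagger\dot S\,\xi=\frac12\int_0^\infty s^2\,Y_\xi^\dagger\dot P\,Y_\xi\,dx .\tag{15}$$

Thus the eigenphases of $S_0^{-1}S(P)$ do not decrease when $P$ increases.

For $P=\nu(\nu+1)I$, the diagonal entry of $S$ at wavenumber $k$ is $e^{2i\eta(\nu)}$, with the Pöschl–Teller phase shift [8]

$$\eta(\nu)=\arg\frac{2^{-ik}\,\Gamma(ik)}{\Gamma\big(\frac{ik-\nu}2\big)\Gamma\big(\frac{ik+\nu+1}2\big)},\qquad \eta'(\nu)=\sum_{m\ge0}\left[\frac{k}{(2m-\nu)^2+k^2}-\frac{k}{(2m+1+\nu)^2+k^2}\right].$$

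We claim that

$$0\le\Delta(k):=\eta(\nu_+)-\eta(\nu_-)<\pi/2\qquad\text{for all }k>0.\tag{16}$$

By (15), $\eta$ is nondecreasing. So it suffices to bound $\eta(\nu+1)-\eta(\nu)$ for $\nu=\nu_-\in(0,1)$.

The function $\theta(t)=\arctan(k/t)$, with $\theta(0)=\pi/2$, is convex and decreasing on $t\ge0$. The alternating sum $\Sigma(t)=\theta(t)-\theta(t+1)+\theta(t+2)-\cdots$ satisfies $\Sigma(t)+\Sigma(t+1)=\theta(t)$. Convexity gives $\Sigma(t)\ge\theta(t)/2$. Integrating the series for $\eta'$, we find

$$\begin{aligned}\eta(\nu+1)-\eta(\nu)&=\theta(\nu)-\theta(1+\nu)+\Sigma(1-\nu)-\Sigma(1+\nu)\\&=\theta(\nu)+\theta(1-\nu)-\theta(1+\nu)-\Sigma(2-\nu)-\Sigma(1+\nu)\\&\le\theta(0)+\theta(1)-2\theta(2)<\pi/2 .\end{aligned}$$

The last step is $\arctan k<2\arctan(k/2)$. This proves (16).

Now increase $P$ linearly from $2\gamma^2I$ to $C$, and then from $C$ to $6\gamma^2I$. The two eigenphases of $S_0^{-1}S(P)$ start at zero and never decrease. The change of $\arg\det S$ does not depend on the path, so their final sum is $2\Delta(k_1)+2\Delta(k_2)<2\pi$. Their final values are therefore $2\Delta(k_1)$ and $2\Delta(k_2)$.

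At $P=C$, both eigenphases consequently lie in $[0,\pi)$. Two unit complex numbers with such arguments cannot sum to zero. This contradicts (14).

### 4.5. Counting the zeros

By (11) and the absence of real zeros, the number of zeros of $D$ in the upper half-plane is constant along every path in the region $\kappa<\kappa_H(\gamma)$. Since $\kappa_H>0$, we may first move to $\kappa=0$ and then make $\gamma$ small.

There we put $\omega=i\gamma^4\tau^2$ with $|\arg\tau|\le\pi/4$. Then $a=\gamma^2\tau e^{-i\pi/4}$ and $b=\gamma^2\tau e^{i\pi/4}$, and all zeros have $|\tau|\le6$.

As $\gamma\to0$, the matrix $\Phi$ stays bounded on $[0,\infty)$ and tends locally to $I$. Moreover,

$$\Phi'(0)+\Lambda\Phi(0)=\int_0^\infty e^{-\Lambda x}s^2C\Phi\,dx .$$

Hence $\Phi'(0)=C-\Lambda+o(\gamma^2)$, and

$$\gamma^{-4}D\to\tau^2-4\sqrt2\,\tau+12$$

uniformly on bounded parts of the sector. Both roots $\tau=2\sqrt2\pm2i$ lie in its interior. By Rouché's theorem, $D$ has exactly two zeros in the upper half-plane for small $\gamma$. The same then holds whenever $\kappa<\kappa_H$, counting multiplicity. This completes the proof of (5).

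## 5. Nonlinear dynamics

System (1) is locally well posed in the algebra $H^1(\mathbb R)$. Let $d(t)$ be the $H^1$ distance from $(U,V)$ to the orbit $\{(e^{i\vartheta}s(\cdot-y),0)\}$. We prove two statements, with positive constants $c,c'$ that depend on $\gamma$ and $\kappa$.

- *If (5) fails, then for every small $\epsilon$ there is a solution with $d(0)\le\epsilon$ and $\|V(t)\|\ge c$ at some time $t\le c'\ln(1/\epsilon)$. The soliton is thus orbitally unstable.*
- *If $\kappa$ is interior to the set (5) and $d(0)\le\epsilon$ is small, then $d(t)\le c'\epsilon$ for $0\le t\le c/\epsilon$.*

### 5.1. Unstable solitons

Let $\mathcal A$ be the full linearized operator. The free resolvent $R_0=(-\partial_x^2+\Lambda^2)^{-1}$ satisfies

$$\|R_0\|\le1/\operatorname{Im}\omega,\qquad\|sR_0s\|\le1/\min(|a|,|b|).$$

So in each half-plane $\operatorname{Re}\lambda\ge\text{const}>0$, the resolvent of $\mathcal A$ is uniformly bounded for large $|\lambda|$. In particular, some eigenvalue has maximal real part $\lambda_r>0$.

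For a semigroup on a Hilbert space, a uniform resolvent bound in a right half-plane gives the corresponding exponential growth bound [12]. Hence $\|e^{t\mathcal A}\|\lesssim e^{3\lambda_rt/2}$ in $L^2$. The same holds in the domain $H^2$, and in $H^1$ by interpolation.

Perturb the soliton by $\epsilon r_0$, where $r_0$ is the $H^1$-normalized real part of a most unstable eigenvector. The nonlinear terms are at least quadratic in $H^1$. Duhamel's formula and a continuity argument show that the perturbation equals

$$\epsilon e^{t\mathcal A}r_0+O(\epsilon^2e^{2\lambda_rt})$$

until $\epsilon e^{\lambda_rt}$ reaches a small fixed constant. The leading term lies in the $V$-component, and its $L^2$ norm is comparable to $\epsilon e^{\lambda_rt}$. This proves the first statement.

### 5.2. Stable solitons

Write $\mathcal H=E_1-E_2-\int G\,dx$, where

$$E_1=\int\big(|U_x|^2+|U|^2-|U|^4\big)dx,\qquad E_2=\int\big[|V_x|^2+\kappa|V|^2-2\gamma^2(|U|^2|V|^2+2R^2)\big]dx .$$

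For small $d$ we have $iV_t=\delta E_2/\delta V^*+G_{V^*}$. Both $\delta E_2/\delta V^*$ and $U_t$ are $O(d)$ in $H^{-1}$, while $G_{V^*}$ and $\delta E_2/\delta U^*$ are $O(d^2)$ in $H^1$. Therefore $\dot E_2=O(d^3)$. This is computed for smooth solutions and extends in integrated form by continuous dependence.

Choose the usual modulation parameters $\vartheta(t)$ and $y(t)$, which satisfy $|\dot\vartheta|+|\dot y|=O(d)$. With $p+iq=e^{-i\vartheta}V(\cdot+y)$,

$$E_2=\langle L_+p,p\rangle+\langle L_-q,q\rangle+O(d^3).$$

For $\kappa>\nu_+^2$ this quadratic form is coercive in $H^1$.

Inside the window, the form is nondegenerate and has exactly two negative directions. The vector $Z$ of Section 3.3 supplies real functions with $L_+p_1=\omega_1q_1$, $L_-q_1=\omega_1p_1$ and $\langle p_1,q_1\rangle<0$. The form is negative definite on the span of $(p_1,0)$ and $(0,q_1)$.

It is therefore coercive where $z=\langle p,q_1\rangle+i\langle q,p_1\rangle$ vanishes, and adding a large multiple of $|z|^2$ makes it coercive everywhere. The equation for $V$ gives $\dot z=-i\omega_1z+O(d^2)$, so the derivative of $|z|^2$ is also $O(d^3)$.

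In both cases,

$$\|V\|_{H^1}^2\lesssim\epsilon^2+d^3+\int_0^td^3\,dt' .$$

By Weinstein's coercivity estimate [13], the squared distance from $U$ to the NLS orbit is at most $c_1[E_1(U)-E_1(s)]+c_2(\|U\|^2-2)^2$ near that orbit. Conservation of $\mathcal H$ and $Q$ gives

$$E_1(U)-E_1(s)=O\big(\epsilon^2+\|V\|_{H^1}^2\big),\qquad \|U\|^2-2=O(\epsilon+d^2).$$

Thus $d^2\lesssim\epsilon^2+\int_0^td^3\,dt'$ while $d$ is small. A continuity argument proves the second statement.

## 6. Stable solitons without fine tuning

The exact solitons exist only for $\phi=\phi_0(\gamma)$. The following result removes this constraint for a range of antisymmetric solitons.

*Let $0<\gamma^2<1/3$ and $1<\kappa<1+\nu_+^2/3$. For all parameters near the corresponding triple $(\gamma,\phi_0,\mu)$, the coupler has a spectrally stable bright soliton.*

On real even functions, the stationary equations have the invertible derivative $\operatorname{diag}(-\partial_x^2+1-6s^2,\,L_+)$ at $(s,0)$. The implicit function theorem, in a space with weight $e^{3|x|/4}$, gives exponentially localized solitons that depend smoothly on the parameters.

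We first list the even or odd outgoing solutions of the unperturbed problem with $\operatorname{Re}\omega,\operatorname{Im}\omega\ge0$. By (4), those of the $U$-block occur only at $\omega=0$ and $\omega=1$. At $\omega=1$ the solution is $(\tanh^2x,-s^2)$, which is not in $L^2$.

The $V$-block has no odd outgoing solutions. Indeed, (10) with $X=0$ is a contraction with constant $3\gamma^2$ in the norm $\sup_{x>0}|Y|/\tanh x$. Even solutions with nonreal $\omega$ or with $\omega>\kappa$ are excluded by Sections 3.1 and 4.3.

For $0\le\omega\le\kappa$ we have $b>1$, so $\|g'\|^2+b^2\|g\|^2\ge2\|sg\|^2$. Together with (12), this makes the form of $M(\omega)$ positive on even functions with $\int s^2f\,dx=0$. Its nonpositive subspaces thus have dimension at most one.

The bottom of the spectrum of $M(\omega)$ is concave in $\omega$ and positive at $\omega=0$. It is negative at $\omega=1$, by (8), because the normalized $\psi\propto s^{\nu_+}$ satisfies

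$$\langle L_+\psi,\psi\rangle\langle L_-\psi,\psi\rangle\le(\kappa-\nu_+^2)(\kappa+\nu_+^2/3)<1 .$$

The $V$-block therefore contributes only one algebraically simple eigenvalue $\omega_V\in(0,1)$.

Now suppose that a sequence of perturbed solitons, converging to $(s,0)$, has nonreal eigenvalues. By symmetry we take them in the first quadrant. They are bounded, as in (11), so a subsequence converges.

Normalize the eigenfunctions in the supremum norm on $[-X,X]$, with $X$ large. The four-component version of (10) bounds them uniformly on the line. It also yields a nonzero limit that is outgoing at both ends. The limiting eigenvalue must then be $0$, $\omega_V$ or $1$.

- The isolated eigenvalue $0$ has algebraic multiplicity four [13]. Phase rotation, translation, Galilean invariance and variation of $\mu$ keep all four at zero.
- The simple isolated eigenvalue $\omega_V$ remains real, because the spectrum is invariant under complex conjugation.
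- Near $\omega=1$, the components $g_U,f_V,g_V$ are bounded in $L^2$, since their free resolvents are bounded. For nonreal $\omega$, the Hamiltonian structure gives $\|f_U\|^2-\|g_U\|^2=\|f_V\|^2-\|g_V\|^2$. So $f_U$ is also bounded in $L^2$. The limit would lie in $L^2$, contrary to the list above.

All three limits are impossible, which proves the claim.

## 7. Discussion and conclusion

Criterion (5) settles the spectral stability of both soliton families for $0<\gamma<1$. It accounts for the three unstable examples simulated in [3], all at $\mu=-2$:

| Soliton | Violated condition | Unstable mode |
|---|---|---|
| antisymmetric, $\gamma=0.8$ | $\nu_-^2<\kappa\approx1.86<\nu_+^2\approx2.32$ | even |
| symmetric, $\gamma=0.6$ | $\nu_-^2\approx0.24<\kappa\approx0.43<\nu_+^2\approx1.11$ | even |
| symmetric, $\gamma=0.95$ | $\kappa\approx0.73<(\nu_+-1)^2\approx0.77$ | odd |

The odd mode agrees with the spontaneous motion reported in the third example. By (11), every growth rate is at most $36\gamma^4B^2$ in the original time units. The instability of small symmetric solitons is therefore slow when the gain is weak. The elastic collisions of [3] start in the invariant subspace $V=0$, where the dynamics is exactly that of the integrable NLS equation.

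Several questions remain open. The threshold $\kappa_H$ is characterized variationally and confined by (6) to $[\frac{11}{14}\nu_-^2,\nu_-^2)$, but we have no closed formula for it. Nonlinear stability is proved for times of order $1/\epsilon$, and not for all times. The result for $\phi\ne\phi_0$ is local, and the full three-parameter chart is still unknown.
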